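# Smooth crossed products determine minimal diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two tempered minimal diffeomorphisms of closed manifolds have ∗-isomorphic smooth crossed products if and only if they are C^∞ flip conjugate. This answers, for ∗-isomorphisms, a question asked by Phillips in 2002. We also prove that the smooth crossed products are Morita equivalent as ∗-algebras if and only if the diffeomorphisms are smoothly flip flow equivalent. No Diophantine or ergodic hypothesis is imposed, and isomorphisms are not assumed to respect any subalgebra.

## 1. Introduction

Let $h$ be a minimal $C^\infty$ diffeomorphism of a closed manifold $M$ of positive dimension, not necessarily connected. Assume that $h$ is *tempered*: the derivatives of $h^n$ of each fixed order grow at most polynomially in $|n|$. We call $(M,h)$ a *system*. Let $B=C(M)\rtimes_h\mathbb Z$, with canonical unitary $u$ satisfying $ufu^*=f\circ h^{-1}$. The *smooth crossed product* is the dense Fréchet ∗-subalgebra

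$$A(M,h)=\Big\{\sum_{n\in\mathbb Z} a_nu^n:\ a_n\in C^\infty(M),\ \ \sup_n\,(1+|n|)^k\|a_n\|_{C^k}<\infty\text{ for all }k\Big\}.$$

Phillips [17] showed that $B$ forgets much of the dynamics, including the action on cohomology and even $\dim M$. He singled out the isomorphism problem for smooth crossed products as an important open problem. In [16, Question 3.8] he asked whether isomorphism of these algebras implies flip conjugacy, and wrote: "Even if the flip conjugacy is merely required to be continuous, we suspect that in general isomorphism does not imply flip conjugacy."

**Theorem A.** *The algebras $A(M,h)$ and $A(M',h')$ are ∗-isomorphic if and only if there is a $C^\infty$ diffeomorphism $\varphi:M\to M'$ with $\varphi h\varphi^{-1}=(h')^{\pm1}$.*

For a smooth function $c>0$ on $M$, let $M_c$ be the quotient of $M\times\mathbb R$ by $(x,t+c(x))\sim(hx,t)$, with its translation flow. Two systems are *smoothly flow equivalent* if some flows $M_c$ and $M'_{c'}$ are smoothly conjugate. Equivalently, both are return maps of smooth cross sections of one smooth flow. The word *flip* allows $h$ to be replaced by $h^{-1}$. Phillips [17, §1] suggested that flip flow equivalence plays the role for Morita equivalence that flip conjugacy plays for isomorphism.

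**Theorem B.** *The algebra $A(M',h')$ is ∗-isomorphic to $pM_r(A(M,h))p$ for some $r$ and some nonzero projection $p$ if and only if the two systems are smoothly flip flow equivalent.*

For example, the two Furstenberg transformations of $\mathbb T^2$ in [17, §2] are tempered, are not flip conjugate, and have isomorphic C∗-algebras. By Theorem A their smooth crossed products are not ∗-isomorphic. The same holds for the families on $\mathbb T^3$ in [17, §3]. These are the two test problems posed there.

### Previous results

- For circle rotations, the C∗-algebra already suffices, by Rieffel [19] and Pimsner–Voiculescu [18].
- Rotations of tori give smooth noncommutative tori. Under Diophantine conditions, these were classified up to isomorphism by Cuntz–Elliott–Goodman–Jorgensen [5] and up to Morita equivalence by Elliott–Li [6]. See [4] for noncommutative 3-tori.
- Using Nest's computation of cyclic cohomology [15], Liu [13, 14] distinguished certain smooth crossed products with isomorphic C∗-completions, on odd spheres and on $S^3\times S^6\times S^8$.
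- The general reconstruction theorems known to me need extra structure: an isomorphism preserving $C(M)$ (Tomiyama [20]), or an isometry of $\ell^1$-crossed products (Gardella–Roland [7]).

Some of these results also cover isomorphisms that do not preserve the involution. I do not treat such isomorphisms here.

### Method

Let $\delta$ generate the dual circle action. An isomorphism gives one algebra two such generators, which we compare modulo inner derivations. The obstacle is that, because of small divisors, approximately inner derivations need not be inner. The following normal form removes this obstacle. Here $\delta_c$ vanishes on $C^\infty(M)$ and $\delta_c(u)=iuc$.

**Theorem C.** *If $R$ is a sufficiently small approximately inner ∗-derivation of $A(M,h)$, then $\delta+R=\Theta\,\delta_c\,\Theta^{-1}$ for a ∗-automorphism $\Theta$ of $A(M,h)$ and a smooth function $c>0$.*

Smallness refers to one seminorm on finitely many elements; see (4.1).

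The proof borrows three ideas: the Fourier decomposition of derivations [3], differential seminorms in the spirit of Blackadar–Cuntz [2], and quasi-adiabatic continuation with Gaussian filters [1, 8, 9], which descends from Kato's adiabatic transport [10].

## 2. Preliminaries

Write $A=A(M,h)$. It is separable, and its bounded sets are relatively compact by Arzelà–Ascoli. The C∗-norm is $\|\cdot\|$. Since $h$ is minimal and $M$ is infinite, $h$ has no periodic points and $B$ is simple.

**Lemma 2.1.** *There is $\beta\ge1$ such that $\|f\circ h^n\|_{C^j}\le C_j(1+|n|)^{\beta j}\|f\|_{C^j}$ for all $f,j,n$.*

*Proof.* Suppose $\|Dh^n\|\le C(1+|n|)^\gamma$. Along an orbit, write $h^{\pm n}$ in charts as $G_n=F_n\circ\dots\circ F_1$, where the derivatives of the $F_i$ are uniformly bounded in each order. For $j\ge2$ the chain rule gives
$$D^jG_n=\sum_{i\le n}D(F_n\circ\dots\circ F_{i+1})\,Q_i.$$
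Here $Q_i$ is bounded by a constant times a sum of products $\prod_l\|D^{j_l}G_{i-1}\|$, each with at least two factors and with $\sum j_l=j$. By induction, $\|D^jG_n\|\le C_j(1+n)^{j\gamma+(j-1)(\gamma+1)}$. Take $\beta=2\gamma+1$. ∎

**Derivations.** Unless stated otherwise, *derivation* means continuous ∗-derivation $A\to A$. The *inner* ones are $\iota_b=i[b,\cdot\,]$ with $b=b^*\in A$. A derivation is *approximately inner* if it is the pointwise limit, in the topology of $A$, of a sequence of inner ones.

The dual action is $\alpha_t(fu^n)=e^{int}fu^n$, with generator $\delta$. For real $c\in C^\infty(M)$ define $c_n$ by $c_0=0$ and $c_{n+1}=c_n+c\circ h^n$. Put $\delta_c(fu^n)=ifu^nc_n$. Then $\delta_1=\delta$, and for real $f\in C^\infty(M)$,
$$\delta_c+\iota_f=\delta_{c+f\circ h-f}.\tag{2.1}$$

**Representations.** For $x\in M$ let $\pi_x$ be the representation on $\ell^2(\mathbb Z)$ given by
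$$\pi_x(f)e_n=f(h^nx)e_n,\qquad \pi_x(u)e_n=e_{n+1}.$$
It is faithful and irreducible. Two of these representations are equivalent exactly when the points lie in the same orbit. Put $Xe_n=ne_n$ and $X_c(x)e_n=c_n(x)e_n$.

A self-adjoint operator $K$ *implements* a derivation $Y$ in a representation $\pi$ if, for all $a\in A$, the operator $\pi(a)$ preserves the domain of $K$ and $i[K,\pi(a)]=\pi(Ya)$. In that case $K+\pi(b)$ implements $Y+\iota_b$. The operator $X_c(x)$ implements $\delta_c$ in $\pi_x$.

**Eigenvalue labels.** Let $K$ be self-adjoint, with compact resolvent and with spectrum unbounded above and below. A *labelling* is a nondecreasing enumeration $(\lambda_j)_{j\in\mathbb Z}$ of its eigenvalues with multiplicity. It is unique up to a shift of $j$. We use two standard facts from perturbation theory [11, Chapters IV and VII].

- For a norm-resolvent continuous family of such operators, a labelling extends locally and uniquely to a continuous labelling. Thus labellings form a covering of the parameter space.
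- A labelling of $K$ therefore extends continuously to all $K+Q$ with $Q$ bounded and self-adjoint. It satisfies $|\lambda_j(K+Q)-\lambda_j(K+Q')|\le\|Q-Q'\|$.

## 3. Smoothness is detected by commutators

Embed $M$ in a torus $\mathbb T^d$. Let $v_1,\dots,v_d\in C^\infty(M)$ be the coordinate unitaries, and put
$$\mathcal G=\{u^{\pm1},v_1^{\pm1},\dots,v_d^{\pm1}\}.$$
Extend functions from $M$ to $\mathbb T^d$ using a fixed tubular retraction and cutoff. For $a\in B$ with coefficients $a_n\in C(M)$, let $a_{q,n}$, $q\in\mathbb Z^d$, be the Fourier coefficients of the extension of $a_n$. Set
$$|a|_m=\sum_{q,n}(1+\|q\|_1+|n|)^m|a_{q,n}|\in[0,\infty].$$

The algebra $A$ consists of the elements for which all these norms are finite, and they define its topology. They are $\alpha$-invariant. If $|a|_0<\infty$, then $a=\sum a_{q,n}v^qu^n$ and $\|a\|\le|a|_0$. Since $|a_{q,n}|\le C\|a\|$, we have
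$$|a|_m\le C\,\|a\|^{1/2}\,|a|_{m^+}^{1/2},\qquad m^+:=2(m+d+2).\tag{3.1}$$

A *probe* is a pair $\tau=(\pi,T)$, where $\pi$ is a unital ∗-representation of $B$ and $T$ is any bounded operator on its space. Define
$$\tau_j(a)=(\operatorname{ad}T)^j\pi(a),\qquad z_j(\tau)=\max_{g\in\mathcal G}\|\tau_j(g)\|,\qquad s_m(\tau)=\max_{1\le j\le m}z_j(\tau)^{1/j},$$
and $s_0=0$. Applying the Leibniz rule to the words $v^qu^n$ gives, for $m\ge1$ and $|a|_m<\infty$,
$$\|\tau_m(a)\|\le|a|_m\,s_m(\tau)^m,\tag{3.2}$$
$$\|\tau_m(a)\|\le|a|_1\,z_m(\tau)+|a|_m\,s_{m-1}(\tau)^m.\tag{3.3}$$
For (3.3), separate the terms in which all $m$ commutators fall on one letter.

Now put
$$L_m(a)=\max\big(\|a\|,\ \sup\{\|\tau_j(a)\|:1\le j\le m,\ s_j(\tau)\le1\}\big).$$
Then $L_m(a)\le|a|_m$ and $L_m(ab)\le2^mL_m(a)L_m(b)$. Replacing $T$ by $T^*$ gives $L_m(a^*)=L_m(a)$. Rescaling $T$ gives $\|\tau_j(a)\|\le L_j(a)s_j(\tau)^j$ whenever $L_j(a)<\infty$.

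**Proposition 3.1.** *For every $k$ there are $m=m(k)\ge1$ and $C$ such that $|a|_k\le CL_m(a)$ for all $a\in A$.*

*Proof.* First take $\pi=\pi_x$ and $Te_n=\max(-J,\min(n,J))e_n$. Then $s_m(\tau)\le1$, and $\langle\tau_m(a)e_0,e_n\rangle=n^ma_n(h^nx)$ for $|n|\le J$. Hence
$$\|a_n\|_\infty\le C_m(1+|n|)^{-m}L_m(a).\tag{3.4}$$

Next fix a smooth vector field $V$, a point $x$, and $r\in(0,1]$. Put
$$x_i=e^{irV}(x)\quad(i\in\mathbb Z),\qquad \ell=r^{-1/(\beta+1)},\qquad \chi(n)=\max(0,1-|n|/\ell),$$
where $e^{tV}$ denotes the flow of $V$. Take $\pi=\bigoplus_i\pi_{x_i}$, with basis $e_{i,n}$, and $Te_{i,n}=\chi(n)e_{i-1,n}$. Writing $\Delta_rf=f\circ e^{rV}-f$, we compute
$$\tau_j(f)e_{i,n}=\chi(n)^j\,\Delta_r^j(f\circ h^n)(x_{i-j})\,e_{i-j,n},$$
$$\tau_j(u^{\pm1})e_{i,n}=(\chi(n\pm1)-\chi(n))^j\,e_{i-j,n\pm1}.$$
By Lemma 2.1, $s_m(\tau)\le C_m\max(r\ell^\beta,\ell^{-1})=C_mr^{1/(\beta+1)}$. Also $\langle\tau_m(a)e_{m,0},e_{0,0}\rangle=\Delta_r^ma_0(x)$. Therefore
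$$\|\Delta_r^ma_0\|_\infty\le C_m\,r^{m/(\beta+1)}L_m(a).$$

For bounded continuous $F$ on $\mathbb R$ and $j<s<m$, the Hölder–Zygmund inequality [21, §§2.5.7, 2.5.12] states that
$$\|F^{(j)}\|_\infty\le C\Big(\|F\|_\infty+\sup_{0<r\le1}r^{-s}\|\Delta_r^mF\|_\infty\Big).$$
Choose $m>2k(\beta+1)$ and apply it along flow lines. This gives $\|V^ja_0\|_\infty\le CL_m(a)$ for $j\le2k$. By polarization in charts, the powers of finitely many vector fields control the $C^{2k}$ norm. So $\|a_0\|_{C^{2k}}\le CL_m(a)$.

Applied to $au^{-n}$, this gives $\|a_n\|_{C^{2k}}\le C(1+|n|)^mL_m(a)$. Combine it with (3.4) for $m+2k$ and with $\|f\|_{C^k}^2\le C\|f\|_\infty\|f\|_{C^{2k}}$. We obtain
$$(1+|n|)^k\|a_n\|_{C^k}\le CL_{m+2k}(a).$$
The suprema of the left sides define the topology of $A$, so the proposition follows. ∎

The norms $2^mL_m$ are thus submultiplicative and define the topology. This has two consequences.

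First, linear differential equations with continuous coefficients in $A$ can be solved in $A$ by the Dyson series.

Second, if $a\in A$ and $\|a\|<1$, the Leibniz rule gives $L_m(a^n)\le C_{a,m}n^m\|a\|^{n-m}$ for $n>m$. Hence power series in $a$ with radius of convergence $1$ converge in $A$. The same holds in $M_r(A)$, by amplifying probes. By density, spectra in $M_r(A)$ and $M_r(B)$ agree. It follows that ∗-isomorphisms between smooth crossed products, or their matrix corners, preserve the C∗-norm. They are then homeomorphisms by the closed graph theorem.

For a ∗-automorphism $\theta$ of $A$, write $\tau\theta=(\pi\circ\theta,T)$. Let $\Lambda_m(\theta)$ be the least $\Lambda\ge1$ such that $s_j(\tau\theta)\le\Lambda s_j(\tau)$ for all probes $\tau$ and all $j\le m$. Proposition 3.1 and (3.2) give
$$|\theta(a)|_k\le C_k\,\Lambda_m(\theta)^m\,|a|_m,\qquad m=m(k).\tag{3.5}$$

**Lemma 3.2.** *Let $\theta_t$ be a path of ∗-automorphisms with $\theta_0=\mathrm{id}$. Suppose that for each $g\in\mathcal G$ the path $\theta_t(g)$ is $C^1$ in $B$, with derivative $\theta_t(y_{g,t})$, where $|y_{g,t}|_m\le K$. Then $\Lambda_m(\theta_t^{\pm1})\le e^{K|t|}$.*

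*Proof.* Fix $\tau$ and $j\le m$, and put $s(t)=s_j(\tau\theta_t)$. For $1\le i\le j$, (3.2) gives
$$z_i(\tau\theta_t)\le s(t_0)^i+K\Big|\int_{t_0}^ts(t')^i\,dt'\Big|.$$
Let $\eta>0$ and $w(t)=(s(t_0)+\eta)e^{K|t-t_0|}$. If $s\le w$ between $t_0$ and $t$, the right side is strictly less than $w(t)^i$. By continuity, $s$ never reaches $w$. Hence $s(t)\le s(t_0)e^{K|t-t_0|}$ for all $t$ and $t_0$. Using the time pairs $(0,t)$ and $(t,0)$ gives the two bounds. ∎

## 4. The normal form

We shall choose an integer $m_*$ and a number $\varepsilon\in(0,1/8]$, depending only on the system and the choices above. A derivation $R$ is *small* if
$$|Rg|_{m_*}<\varepsilon\quad\text{for all }g\in\mathcal G.\tag{4.1}$$

In this section we fix $x$ and identify $B$ with $\pi_x(B)$. For $R=\iota_b$ put
$$D=\delta+R,\qquad H=X+b,\qquad \sigma_t=\operatorname{Ad}e^{itH}.$$
The unitaries $U_t=e^{itH}e^{-itX}$ solve $U_t'=iU_t\alpha_t(b)$, so they lie in $A$. Thus $\sigma$ is a differentiable flow on $A$ with generator $D$, and it depends continuously on $b$.

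**Proposition 4.1.** *One can choose $m_*$ and $\varepsilon$ so that the following holds. For every equicontinuous set $\mathcal R$ of small inner derivations, there are constants $C_m$ such that*
$$\Lambda_m(\sigma_t)\le C_m(1+|t|)\qquad(R\in\mathcal R,\ t\in\mathbb R,\ m\ge1).$$

The essential point is that no bound on $b$ is assumed.

*Proof.* The constants in Steps 1–5 are independent of $R$, $\mathcal R$ and $\varepsilon$.

**Step 1: spectral gaps.** Label bounded perturbations of $X$ starting from $\lambda_j(X)=j$. We have $u^*(X+Q)u=X+1+u^*Qu$. Uniqueness of continuous labellings gives $\lambda_{j+1}(X+Q)=1+\lambda_j(X+u^*Qu)$. Since $\|u^*bu-b\|=\|Ru\|\le1/8$, the eigenvalues $\lambda_j$ of $H$ satisfy
$$\tfrac78\le\lambda_{j+1}-\lambda_j\le\tfrac98.\tag{4.2}$$
In particular they are simple. Let $P_j$ be the eigenprojections.

**Step 2: exponential bounds.** Put $\theta_t=\sigma_t\alpha_{-t}$. The derivative of $\theta_t(g)$ is $\theta_t(\alpha_tR\alpha_{-t}g)$, and $|\alpha_tR\alpha_{-t}g|_m=|Rg|_m$. Moreover $s_j(\tau\alpha_t)=s_j(\tau)$. Lemma 3.2 and direct integration give
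$$\Lambda_m(\sigma_t)\le\exp\big(|t|\max_g|Rg|_m\big),\qquad\|\sigma_tg-\alpha_tg\|\le\varepsilon|t|.\tag{4.3}$$

**Step 3: spectral components.** Choose a real even Schwartz function $W$ such that $\widehat W(\omega)=\int W(t)e^{i\omega t}dt$ equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. Define
$$E_\nu a=\int W(t)e^{-i\nu t}\sigma_t(a)\,dt\in B.$$
Then $P_l(E_\nu a)P_j=\widehat W(\lambda_l-\lambda_j-\nu)P_laP_j$. By (4.2), for $n\in\{-1,0,1\}$ and $|\nu-n|\le\frac18$,
$$E_\nu a=E_na=\sum_jP_{j+n}aP_j.\tag{4.4}$$

We claim that, for these $n$ and for $a\in A$,
$$|\sigma_ta|_{k^+}\le Ke^{|t|/16}\ \text{ for all }t\quad\Longrightarrow\quad|E_na|_k\le C_kK.\tag{4.5}$$
For integers $\ell\ge1$ put
$$a^{(\ell)}=\int W(t)e^{-int}e^{-t^2/(2\ell)}\sigma_t(a)\,dt.$$
This is the expectation of $E_{n+\zeta}a$, where $\zeta$ is a centred Gaussian variable of variance $1/\ell$. So (4.4) gives $\|a^{(\ell)}-E_na\|\le CKe^{-\ell/128}$. The hypothesis gives $|a^{(\ell)}|_{k^+}\le CKe^{\ell/512}$. By (3.1),
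$$|a^{(\ell+1)}-a^{(\ell)}|_k\le C_kKe^{-\ell/256+\ell/1024}.$$
Summing over $\ell$ proves (4.5).

For $g\in\mathcal G$ with $\alpha_tg=e^{int}g$, define $\tilde g=E_ng$. By (4.3),
$$\|\tilde g-g\|\le C\varepsilon.\tag{4.6}$$

**Step 4: a criterion for linear growth.** Suppose that
$$|\tilde g-g|_1\le\tfrac12,\qquad|\tilde g|_m\le K\quad(g\in\mathcal G),\qquad|E_1Du|_m\le K.\tag{4.7}$$
We show that $\Lambda_m(\sigma_t)\le C_{m,K}(1+|t|)$.

The element $\tilde u$ is invertible, with $\|\tilde u^{-1}\|\le2$. By (4.4),
$$\omega:=-i\tilde u^{-1}E_1Du=\sum_j(\lambda_{j+1}-\lambda_j)P_j$$
is self-adjoint, and $\sigma_t(\tilde u)=\tilde ue^{it\omega}$. The Leibniz rule for $\tilde u\tilde u^{-1}=1$ bounds $L_m(\tilde u^{-1})$, and hence $L_m(\omega)$, in terms of $m$ and $K$. Duhamel's formula reads
$$\tau_1(e^{it\omega})=i\int_0^t\pi(e^{is\omega})\,\tau_1(\omega)\,\pi(e^{i(t-s)\omega})\,ds.$$
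Together with the Leibniz rule and induction, it gives $L_j(e^{it\omega})\le C(1+|t|)^j$ for $j\le m$.

For $g=u^*$ we have $\tilde g=\tilde u^*$, and for $g=v_i^{\pm1}$ the element $\tilde g$ is fixed by $\sigma$. Thus $L_j(\sigma_t\tilde g)\le C(1+|t|)^j$ for all $g\in\mathcal G$ and $j\le m$.

Let $s_j(\tau)\le1$. Applying (3.3) to the probe $\tau\sigma_t$ and the elements $g-\tilde g$ yields
$$z_j(\tau\sigma_t)\le C(1+|t|)^j+\tfrac12z_j(\tau\sigma_t)+Cs_{j-1}(\tau\sigma_t)^j.$$
Absorb the middle term into the left side and use induction on $j$. This proves the criterion.

**Step 5: choice of $m_*$ and $\varepsilon$.** Put
$$m_0=m(1),\qquad k=\max(m_0,1^+),\qquad m_*=m(k^+),$$
and require $\varepsilon\le1/(16m_*)$. By (3.5) and (4.3),
$$|\sigma_ta|_{k^+}\le Ce^{|t|/16}|a|_{m_*}.$$
Apply (4.5) to $a\in\mathcal G$ and to $a=Du=iu+Ru$. It gives $|\tilde g|_k\le C$ and $|E_1Du|_k\le C$. Then (3.1) and (4.6) give $|\tilde g-g|_1\le C\varepsilon^{1/2}$.

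Fix $\varepsilon$ so that this last bound is at most $\frac12$. Now (4.7) holds for $m=m_0$. Step 4 and (3.5) give
$$|\sigma_tg|_1\le C(1+|t|)^{m_0}.\tag{4.8}$$

**Step 6: all orders.** Constants may now depend on $\mathcal R$. We first prove, by induction on $m$, that
$$\Lambda_m(\sigma_t)\le C_{m,\eta}\,e^{\eta|t|}\quad\text{for every }\eta>0.\tag{4.9}$$

Given $\eta$, use (4.8) to choose $t_1>0$ with $|\sigma_{\pm t_1}g|_1\le e^{\eta t_1}$ for all $g$ and all $R\in\mathcal R$. By equicontinuity, (4.3) and (3.5), the numbers $|\sigma_tg|_m$ are uniformly bounded for $|t|\le t_1$.

Let $s_m(\tau)\le1$ and $Z(t)=z_m(\tau\sigma_t)$. Apply (3.3) to the probe $\tau\sigma_t$ and the element $\sigma_{t_1}g$. The induction hypothesis, used with $\eta/m$, gives
$$Z(t+t_1)\le e^{\eta t_1}Z(t)+Ce^{\eta t}\qquad(t\ge0).$$
For $m=1$ the last term is absent. Iteration gives $Z(t)\le C(1+t)e^{\eta t}$. Negative times are treated in the same way. Since $\eta$ was arbitrary, (4.9) follows.

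By (4.9) and (3.5), the hypothesis of (4.5) now holds for every $k$, uniformly over $R\in\mathcal R$ and $a\in\mathcal G\cup\{Du\}$. So (4.7) holds for every $m$, with uniform constants. Step 4 finishes the proof. ∎

### Proof of Theorem C

Let $R$ satisfy (4.1), and let $R_n\to R$ with $R_n$ inner. We may assume that every $R_n$ is small. By Banach–Steinhaus, the set $\mathcal R=\{sR_n:0\le s\le1,\ n\ge1\}$ is equicontinuous.

Fix $n$ and write $R_n=\iota_b$. Let $\sigma^s$ be the flow generated by $D_s=\delta+sR_n$. Let $E_0^s$ be the corresponding map from Step 3. By Proposition 4.1 and (3.5),
$$|\sigma_t^sa|_k\le C_k(1+|t|)^{m(k)}|a|_{m(k)},\tag{4.10}$$
uniformly in $n$ and $s$.

The real function $F(t)=1_{t>0}-\int_{-\infty}^tW$ decreases rapidly. Hence
$$w_s=\int F(t)\,\sigma_t^s(b)\,dt$$
is a continuous path of self-adjoint elements of $A$. Integration by parts gives $D_sw_s=E_0^sb-b$.

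Solve $U_s'=iw_sU_s$ with $U_0=1$, and put $\Theta_s=\operatorname{Ad}U_s$. Then
$$U_s^*(X+sb)U_s=X+f_s,\qquad f_s=-iU_s^*\delta(U_s)+sU_s^*bU_s\in A.$$
Differentiating, we find
$$f_s'=U_s^*(b+D_sw_s)U_s=U_s^*(E_0^sb)U_s.$$
By (4.4), $f_s'$ commutes with the resolvent of $X+f_s$. Differentiating the Riesz integrals therefore shows that the eigenprojections of $X+f_s$ do not depend on $s$. They are those of $X$. So $f_s$ is diagonal, which means $f_s\in C^\infty(M)$. By continuity in $s$, the $j$th eigenvalue is $j+f_s(h^jx)$. Now (2.1), (4.2) and density of the orbit give
$$\Theta_1^{-1}(\delta+R_n)\Theta_1=\delta_c,\qquad c=1+f_1\circ h-f_1\ge\tfrac78.\tag{4.11}$$

The unitaries $U_s$ need not stay bounded in $A$ as $n\to\infty$, but we can bound the automorphisms. The derivative of $\Theta_s^{-1}(g)$ is $\Theta_s^{-1}(-i[w_s,g])$, and
$$i[w_s,g]=\int F(t)\,\sigma_t^sR_n\sigma_{-t}^s(g)\,dt.$$
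By (4.10) and equicontinuity, this is bounded in each norm of $A$, uniformly in $n$ and $s$. By Lemma 3.2 and (3.5), the automorphisms $\Theta_1^{\pm1}$ form an equicontinuous family as $n$ varies.

Since $A$ is separable and its bounded sets are relatively compact, a subsequence of these automorphisms converges pointwise, together with the inverses. By equicontinuity the limits are mutually inverse ∗-automorphisms $\Theta^{\pm1}$, and we may pass to the limit in (4.11). The derivation $\Theta^{-1}(\delta+R)\Theta$ then vanishes on $C^\infty(M)$ and sends $u$ to $iuc$ for some smooth $c\ge7/8$. It equals $\delta_c$. ∎

## 5. Derivations with discrete spectrum

A derivation $Y_0$ has *degree zero* if $Y_0f=Vf$ for $f\in C^\infty(M)$ and $Y_0u=iuc$. Here $V$ is a real $h$-invariant vector field and $c$ is a real smooth function.

**Lemma 5.1.** *Every derivation $Y$ is the sum of a derivation of degree zero and an approximately inner derivation.*

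*Proof.* For $a\in A$, the map $t\mapsto\alpha_tY\alpha_{-t}(a)$ is smooth and periodic. Hence $Y=\sum_nY_n$ pointwise, where
$$Y_n=\frac1{2\pi}\int_0^{2\pi}e^{-int}\alpha_tY\alpha_{-t}\,dt.$$
Each $Y_n$ satisfies the Leibniz rule and maps $C^\infty(M)u^j$ into $C^\infty(M)u^{j+n}$. In particular $Y_0$ restricts to a real vector field $V$, and $Y_0u=iuc$ with $c$ real. Applying $Y_0$ to $uf=(f\circ h^{-1})u$ shows that $V$ is invariant.

Let $n\ne0$. Write $Y_nf=Z(f)u^n$ and $\partial f=f\circ h^{-n}-f$. Commutativity of $C^\infty(M)$ gives $Z(f)\,\partial f'=Z(f')\,\partial f$. Since $h^n$ has no fixed point, there are finitely many smooth $p_i,f_i$ with $\sum p_i\,\partial f_i=1$. Then $Z(f)=a\,\partial f$, where $a=\sum p_iZ(f_i)$.

So $Y_n-[au^n,\cdot\,]$ vanishes on $C^\infty(M)$. It sends $u$ to some $a'u^{n+1}$. The covariance relation gives $a'(f\circ h^{-n-1}-f\circ h^{-1})=0$ for all $f$, whence $a'=0$. Thus $Y_n=[au^n,\cdot\,]$.

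The sums $\sum_{0<|n|\le N}Y_n$ preserve the involution. They are therefore inner, as one sees by taking the skew-adjoint part of an implementing element. They converge to $Y-Y_0$. ∎

Call a self-adjoint operator $K$ *sparse* if $\operatorname{rank}1_I(K)\le C(1+|I|)$ for all bounded intervals $I$. Sparse operators have compact resolvent. By the min–max principle, bounded self-adjoint perturbations of sparse operators are sparse. If $c>0$, then $X_c(x)$ is sparse.

**Lemma 5.2.** *Suppose a sparse operator $K$ implements $\delta_c$ in an irreducible representation $\pi$. Then $(\pi,K)$ is unitarily equivalent to $(\pi_x,X_c(x)+\lambda)$ for some $x\in M$ and $\lambda\in\mathbb R$.*

*Proof.* The algebra $\pi(C(M))$ preserves the finite-dimensional eigenspaces of $K$. So there is a unit vector $\eta$ with $K\eta=\lambda\eta$ and $\pi(f)\eta=f(x)\eta$ for some $x$. The vectors $\pi(u^n)\eta$ belong to the distinct characters $h^nx$, so they are orthonormal. They span by irreducibility. Their $K$-eigenvalues are $\lambda+c_n(x)$. ∎

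A *rotation system* consists, up to smooth conjugacy, of $r$ cyclically permuted circles on which $h^r$ is an irrational rotation by $\theta$. Its C∗-algebra is $M_r(A_\theta)$, where $A_\theta$ is the irrational rotation C∗-algebra.

**Lemma 5.3.** *Suppose $(M,h)$ is not a rotation system. Let $Y_0$ have degree zero and be implemented by a sparse operator $K$ in an irreducible representation $\pi$. Then, after possibly replacing $(h,u)$ by $(h^{-1},u^*)$, the derivation $Y_0$ differs by an inner derivation from some $\delta_c$ with $c>0$.*

*Proof.* **The vector field vanishes.** Suppose $V\ne0$. By minimality, $V$ has no zeros. Differentiating $e^{itK}\pi(f\circ e^{-tV})e^{-itK}$ shows that
$$e^{itK}\pi(f)e^{-itK}=\pi(f\circ e^{tV}).$$

Let $K\eta=\lambda\eta$ with $\|\eta\|=1$, and let $\mu$ be the spectral measure of $\eta$ on $M$. It is invariant under the flow. The isometry $f\mapsto\pi(f)\eta$ from $L^2(\mu)$ intertwines the Koopman group with $e^{it(K-\lambda)}$. So the Koopman generator has compact resolvent.

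In particular, the invariant functions form a finite-dimensional space. Restrict $\mu$ to an atom of the invariant σ-algebra, so that it becomes ergodic. The eigenvalues of the generator then form a discrete subgroup of $\mathbb R$, and the eigenfunctions span. Hence some $e^{t_0V}$ with $t_0>0$ acts trivially on $L^2(\mu)$, and so it has a fixed point. Its fixed set is closed and $h$-invariant, so $e^{t_0V}=\mathrm{id}$.

The flow is thus a circle action, and the ergodic measure $\mu$ is carried by one orbit $O$. The spectral subspace of $\pi|_{C(M)}$ belonging to $h^nO$ is nonzero and invariant under $e^{itK}$. On $h^nO$ there is a unimodular function $\zeta$ with $\zeta\circ e^{tV}=e^{2\pi it/t_0}\zeta$. It acts as a unitary on that subspace and shifts $K$ by $2\pi/t_0$. So $K$ has an eigenvector there with eigenvalue in $[0,2\pi/t_0]$.

Distinct circles give orthogonal subspaces, so only finitely many of the circles $h^nO$ are distinct. By minimality their union is $M$. The return map to $O$ commutes with the flow, so it is a rotation. This contradicts the hypothesis. Hence $V=0$ and $Y_0=\delta_c$.

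**The cocycle has a sign.** By Lemma 5.2, some $x$ satisfies
$$\#\{n\in\mathbb Z:c_n(x)\in I\}\le C(1+|I|)\tag{5.1}$$
for all bounded open intervals $I$. The set of such $x$ is closed and invariant, so it is all of $M$. The increments of $c_n(x)$ are bounded. Hence, for each $x$, the sequence $c_n(x)$ tends either to $+\infty$ or to $-\infty$ as $n\to+\infty$.

By Baire's theorem, for some sign and some $l$, the closed set $\{x:\pm c_n(x)\ge-l\text{ for all }n\ge0\}$ has interior. Every forward orbit enters this interior within a bounded time. So there is $l'\ge0$ with $\pm c_n\ge-l'$ on $M$ for all $n\ge0$.

By (5.1) there is $N$ such that each $x$ has some $0\le n\le N$ with $\pm c_n(x)>l'$. Then $\pm c_N(x)=\pm c_n(x)\pm c_{N-n}(h^nx)>0$ for all $x$.

The function $c_N/N$ differs from $c$ by a smooth coboundary, so (2.1) lets us replace $c$ by it. If it is negative, replace $(h,u)$ by $(h^{-1},u^*)$. This replaces $c$ by $-c\circ h^{-1}$. ∎

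Let $\mathcal S$ be the space of rapidly decreasing sequences in $\ell^2(\mathbb Z)^r$.

**Lemma 5.4.** *Let $c>0$ and $b=b^*\in M_r(A)$. The family $H_s(x)=X_c(x)^{\oplus r}+s\pi_x(b)$ is norm-resolvent continuous on $[0,1]\times M$. Let $P(x)$ be the Riesz projection of $H_1(x)$ for a circle in the resolvent set of $H_1(x_0)$. Then for each $\eta\in\mathcal S$ the map $x\mapsto P(x)\eta$ is smooth into $\mathcal S$ near $x_0$.*

*Proof.* Since $|c_n(x)|\ge|n|\min c$, the resolvent of $X_c(x)$ is compact and norm continuous in $x$. Its product with the bounded, strongly continuous family $\pi_x(b)$ is therefore norm continuous. The Neumann series for $|\operatorname{Im}z|>\|b\|$ proves the first assertion.

For $z$ on the circle and $x$ near $x_0$, put $G(x)=(z-H_1(x))^{-1}$. Conjugating $G(x)$ by $e^{itX}$ amounts to replacing $b$ by $\alpha_tb$. The result is norm smooth in $t$, with derivatives bounded uniformly in $x$ and $z$. So all iterated commutators of $G(x)$ with $X$ are uniformly bounded. The operators $G(x)$ are therefore equicontinuous on $\mathcal S$.

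By temperedness, $\pi_x(a)$ for $a\in M_r(A)$ and $H_1(x)$ are smooth families of operators on $\mathcal S$. The identity
$$G(x)-G(x')=G(x)\big(H_1(x)-H_1(x')\big)G(x')$$
now gives continuity of $G$ on $\mathcal S$, and then differentiability, with $\partial G=G(\partial H_1)G$. Induction gives smoothness, uniformly in $z$. Integrate over the circle. ∎

## 6. Proof of Theorem A

A smooth flip conjugacy clearly induces a ∗-isomorphism. For the converse, use primes for objects attached to $(M',h')$.

Suppose first that both systems are rotation systems. Rieffel [19, Theorem 3] proved that $M_r(A_\theta)\cong M_{r'}(A_{\theta'})$ implies $r=r'$ and $\theta'\equiv\pm\theta\pmod 1$. This gives a smooth conjugacy. So we may assume that $(M,h)$ is not a rotation system.

**Aligning the derivations.** Identify $A'$ with $A$. By §3, their topologies and C∗-norms agree. By Lemma 5.1, $\delta'=Y_0+Z$, where $Y_0$ has degree zero for $(M,h)$ and $Z=\lim Z_n$ with $Z_n$ inner.

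For large $n$, the approximately inner derivation $Z_n-Z$ satisfies (4.1) for $(M',h')$. Theorem C, applied in $A'$, gives
$$Y_0+Z_n=\delta'+(Z_n-Z)=\Theta\,\delta'_{c'}\,\Theta^{-1},\qquad c'>0.$$
Change the identification by $\Theta$. Then $Y_0$ differs from $\delta'_{c'}$ by an inner derivation, so it is implemented in each $\pi'_y$ by a sparse operator. By Lemma 5.3, after possibly inverting $h$,
$$\delta'_{c'}=\delta_c+\iota_b,\qquad c>0,\quad c'>0,\quad b=b^*\in A.\tag{6.1}$$

**Constructing the conjugacy.** Put $H_s(x)=X_c(x)+s\pi_x(b)$. By homotopy lifting, the labelling $\lambda_j(0,x)=c_j(x)$ extends to a continuous labelling $\lambda_j(s,x)$ on $[0,1]\times M$. The shift $Se_n=e_{n+1}$ satisfies
$$S^*\pi_x(\cdot)S=\pi_{hx},\qquad S^*H_s(x)S=H_s(hx)+c(x).\tag{6.2}$$
Uniqueness of lifts gives
$$\lambda_{j+1}(s,x)=\lambda_j(s,hx)+c(x).\tag{6.3}$$

The sparse operator $H_1(x)$ implements $\delta'_{c'}$ in the irreducible representation $\pi_x$. Apply Lemma 5.2 to the primed system. Since $c'>0$, the eigenvalues of $H_1(x)$ are simple, and $u'$ maps each eigenline to the next. So $C(M')$ acts on the $j$th eigenline by evaluation at a point $\varphi_j(x)$, and $\varphi_{j+1}=h'\varphi_j$.

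By (6.2) and (6.3), $\varphi_{j+1}(x)=\varphi_j(hx)$. Thus $\varphi=\varphi_0$ satisfies
$$\varphi h=h'\varphi,\qquad\pi_x\cong\pi'_{\varphi(x)}.$$

Lemma 5.4 provides, locally in $x$, a smooth nonzero $\mathcal S$-valued section $\eta(x)$ of the zeroth eigenline. For $f\in C^\infty(M')\subset A$,
$$f(\varphi(x))=\langle\pi_x(f)\eta(x),\eta(x)\rangle\big/\|\eta(x)\|^2.\tag{6.4}$$
The right side is smooth in $x$, so $\varphi$ is smooth.

**Invertibility.** Relation (6.1) is symmetric in the two systems. So there is also a smooth $\psi:M'\to M$ with $\psi h'=h\psi$ and $\pi'_y\cong\pi_{\psi(y)}$. For any $x$ we have $\pi_x\cong\pi_{\psi\varphi(x)}$, so $\psi\varphi(x)=h^lx$ for some $l$. The set on which $\psi\varphi=h^l$ is nonempty, closed and invariant. It is therefore all of $M$.

Hence $\varphi$ is an injective immersion. It is surjective because $h'$ is minimal. A bijective immersion of closed manifolds is a diffeomorphism. ∎

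## 7. Proof of Theorem B

We need one observation about corners. Extend a derivation $Y$ entrywise to $M_r(A)$, and put $Y^p(a)=pY(a)p$ on $pM_r(A)p$. Let $\pi^p$ be the representation of this corner on the range of $\pi(p)$. Suppose $K$ implements $Y$ in $\pi$, and let $b$ be a self-adjoint element of the corner. Since $[[p,Yp],p]=-Yp$, the operator
$$K^{\oplus r}+\pi\big(b-i[p,Yp]\big)\tag{7.1}$$
commutes with $\pi(p)$. Its restriction implements $Y^p+\iota_b$ in $\pi^p$. This construction preserves sparseness and irreducibility.

### Morita equivalence implies flip flow equivalence

Identify $A'$ with $pM_r(A)p$, and let $\mathcal E=pA^r$, a space of columns. Since $B$ is simple, there are $\xi_1,\dots,\xi_l\in\mathcal E$ with $\|1-\sum\xi_i^*\xi_i\|<1$. The inverse square root of this sum lies in $A$ by §3, so we may arrange that $\sum\xi_i^*\xi_i=1$. Then
$$J(a)=(\xi_ia\xi_j^*)_{i,j}$$
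is a ∗-isomorphism of $A$ onto $qM_l(A')q$, where $q=J(1)$. So the hypothesis is symmetric.

If both systems are rotation systems, then $A_\theta$ and $A_{\theta'}$ are strongly Morita equivalent. By [19, Theorem 4], $\theta$ and $\theta'$ lie in the same orbit of the fractional linear action of $GL_2(\mathbb Z)$. Up to flip, both systems are then cross sections of one linear flow on $\mathbb T^2$. So assume that $(M,h)$ is not a rotation system.

**Transferring the derivation.** For $\xi\in\mathcal E$ put $\nabla\xi=\sum_j\delta'(\xi\xi_j^*)\xi_j$. Then $\nabla(a'\xi)=\delta'(a')\xi+a'\nabla\xi$. For $a\in A$, the map $\xi\mapsto\nabla(\xi a)-(\nabla\xi)a$ is left $A'$-linear. It is therefore right multiplication by
$$Y(a)=\sum_i\xi_i^*\big(\nabla(\xi_ia)-(\nabla\xi_i)a\big).$$
The map $Y$ is continuous and satisfies the Leibniz rule. The map $\xi\mapsto\nabla\xi-pY(\xi)$ is right $A$-linear, so it is left multiplication by some $b'\in A'$. Hence $\delta'=Y^p+[b',\cdot\,]$. Averaging this identity with its adjoint, we may assume that $Y$ is a ∗-derivation and that $\delta'-Y^p$ is inner.

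Compression sends inner derivations to inner derivations. So Lemma 5.1 and Theorem C apply as in §6. After changing the identification by an automorphism of $A'$,
$$\delta'_{c'}=Y_0^p+\iota_b,\qquad c'>0,$$
where $Y_0$ has degree zero. Put $w=\sum_j\xi_j^*(Y_0\xi_j+ib\xi_j)$. The Leibniz rule gives
$$(\delta'_{c'})^q(Ja)=J(Y_0a+wa+aw^*).$$
Taking $a=1$ shows that $w^*=-w$. By (7.1), $Y_0$ is thus implemented by a sparse operator in the irreducible representation $(\pi'_y)^q\circ J$. By Lemma 5.3, after a possible flip there is $c>0$ such that both
$$\delta'_{c'}-\delta_c^p\qquad\text{and}\qquad\delta_c-J^{-1}(\delta'_{c'})^qJ$$
are inner.

**Conjugating the flows.** By (6.2) and irreducibility, the points $[y,t']\in M'_{c'}$ correspond bijectively to the unitary equivalence classes of pairs $(\pi'_y,X'_{c'}(y)-t')$.

Let $H(x)$ be the operator implementing $\delta'_{c'}$ in $\pi_x^p$ that (7.1) produces from $X_c(x)$. By Lemma 5.2, the pair $(\pi_x^p,H(x)-t)$ determines a point $\Phi[x,t]\in M'_{c'}$. The covariance (6.2) also holds for this family. So $\Phi:M_c\to M'_{c'}$ is well defined, and it commutes with the flows.

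To see that $\Phi$ is smooth near $[x_0,t]$, choose an eigenvalue of $H(x_0)$; it is simple. Take the Riesz projection of the operator (7.1) for a small circle around it, and multiply by $\pi_x(p)$. This is a norm-continuous family of projections, of rank one near $x_0$. By Lemma 5.4 it has a smooth $\mathcal S$-valued section. Hence the eigenvalue $\lambda(x)$ and the associated point $y(x)\in M'$ are smooth, as in (6.4). Locally $\Phi[x,t]=[y(x),t-\lambda(x)]$, so $\Phi$ is smooth.

By symmetry there is a smooth equivariant map $\Psi:M'_{c'}\to M_c$. The map $\eta\mapsto(\pi_x(\xi_i)\eta)_i$ is a unitary equivalence from $\pi_x$ to $(\pi_x^p)^q\circ J$. So $\Psi\Phi$ preserves flow orbits. By equivariance and minimality, it is a time translation. As in §6, $\Phi$ is a bijective immersion, hence a diffeomorphism.

### Flip flow equivalence implies Morita equivalence

A flip does not change the algebra. So let $M$ and $M'$ be smooth cross sections of one flow $(x,t)\mapsto x\cdot t$, and let $c$ be the return time to $M$.

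Regard $a\in A$ as a function on $\{(x,t):x\in M,\ x\cdot t\in M\}$ by setting $a(x,c_n(x))=a_{-n}(x)$. Then $A$ consists of the smooth functions whose derivatives in $x$ all decay rapidly in $t$, uniformly in $x$. The operations are
$$(ab)(x,t)=\sum_sa(x,s)\,b(x\cdot s,t-s),\qquad a^*(x,t)=\overline{a(x\cdot t,-t)}.$$
Describe $A'$ in the same way.

Cover $M'$ by open sets $U_1,\dots,U_r$ carrying bounded smooth functions $t_i$ such that $\kappa_i(y)=y\cdot t_i(y)$ is an open embedding of $U_i$ into $M$. Choose real $\rho_i\in C_c^\infty(U_i)$ with $\sum\rho_i^2=1$. For $y\in U_i$ and $y\cdot t\in U_j$, put
$$\kappa_{ij}(y,t)=\big(\kappa_i(y),\ t-t_i(y)+t_j(y\cdot t)\big).$$
Define
$$I(a')_{ij}(\kappa_{ij}(y,t))=\rho_i(y)\,a'(y,t)\,\rho_j(y\cdot t),$$
and let $I(a')_{ij}$ vanish off the range of $\kappa_{ij}$.

Since $\sum\rho_i^2=1$, the map $I$ is a ∗-homomorphism into $pM_r(A)p$, where $p=I(1)$. Its inverse on that corner sends $(a_{ij})$ to
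$$(y,t)\mapsto\sum_{i,j}\rho_i(y)\,a_{ij}(\kappa_{ij}(y,t))\,\rho_j(y\cdot t).$$
Both maps preserve rapid decay of all derivatives. Indeed, the $\kappa_i$ are fixed local diffeomorphisms, times change by bounded amounts, and the derivatives of $\rho_j\circ(h')^n$ grow polynomially. Hence $A'\cong pM_r(A)p$. This is the smooth version of the usual construction for equivalent groupoids [12]. ∎
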